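\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\Zi}{\mathbb Z[i]}
\newcommand{\am}[1]{\langle #1\rangle}
\newcommand{\Tx}{\mathrm{Tx}}
\newcommand{\Rx}{\mathrm{Rx}}

\begin{document}
\title{Capacity of the $X$-Channel with Delayed CSIT\\ to Within a Constant Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the capacity region of the two-user Gaussian $X$-channel with delayed channel state information at the transmitters (CSIT) to within a constant number of bits. The codes are arbitrary, and the fading law needs only finite variance and finite differential entropy. In particular, the sum capacity is $\frac65\log P+O(1)$. The gap stays bounded, uniformly, when the transmitters also have estimates of the current channel of any accuracy. With error variance $P^{-\alpha}$, the sum capacity is $\min\{\frac{6+2\alpha}{5},\frac43\}\log P+O(1)$. The converse rests on an inequality for distributed transmitters: with delayed CSIT, the entropy at one receiver is at most $\frac32$ times the entropy at the other, plus a constant per channel use. Lashgari, Avestimehr and Suh conjectured this with the weaker error term $o(\log P)$. The inequality also bounds the sum capacity of the three-user interference channel with delayed CSIT by $\frac97\log P+O(1)$.
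\end{abstract}

\section{Introduction}

In the $X$-channel, each of two transmitters has a message for each of two receivers. If the transmitters know the current channel, interference alignment achieves $\frac43$ degrees of freedom (DoF)~\cite{MMK,JS}. Under fast fading, accurate channel knowledge reaches the transmitters only after the channel has changed, and the current state can at best be predicted. What rates are then possible?

Maddah-Ali and Tse~\cite{MAT} discovered that delayed CSIT raises the DoF of broadcast channels. For the $X$-channel, Maleki, Jafar and Shamai~\cite{MJS} achieved $\frac87$ DoF, and Ghasemi, Motahari and Khandani~\cite{GMK} achieved $\frac65$. Lashgari, Avestimehr and Suh~\cite{LAS} proved that $\frac65$ is optimal among \emph{linear} schemes. Their Rank Ratio Inequality bounds the ratio of the ranks seen by the two receivers by $\frac32$. They conjectured an entropy version of it, with error $o(\log P)$ per channel use, and proposed refining the analysis from DoF to capacity.

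We characterize the whole capacity region to within a constant gap, with no restriction on the encoders. The result also covers every accuracy of current CSIT, possibly different for the two receivers, and so joins the values $\frac65$ and $\frac43$. For estimation error variance $P^{-\alpha}$, Zhang, Slock and Elia~\cite{ZSE} gave a lower bound on the sum DoF that reaches $\frac43$ at $\alpha=\frac49$. We show that the exact value is $\min\{\frac{6+2\alpha}5,\frac43\}$, so that $\alpha\ge\frac13$ is necessary and sufficient for $\frac43$.

The main tool is an Entropy Ratio Inequality with a constant error term. A general code can hide information from a receiver at any of about $\log P$ power levels in each timeslot, and the level may depend on the messages of both transmitters. Describing these levels directly would cost $\log\log P$ bits per timeslot. We remove that cost by using the fact that the received signal is a sum of two independent terms. We also apply the inequality to the three-user interference channel.

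{\bf Other Related Results.}
Kao and Avestimehr~\cite{KA} extended the linear converse of~\cite{LAS} to multiple antennas. Lee, Tandon and Heath~\cite{LTH} achieved $\frac43$ DoF in a block-fading model in which exact current CSIT is available a third of the time. Delayed CSIT combined with a current estimate was studied for the broadcast channel in~\cite{YKGY,GJ}. Constant-gap results are known for the two-user broadcast channel with delayed CSIT~\cite{VMA}, and for the time-invariant $X$-channel with full CSIT outside an outage set~\cite{NM}.

Our converse follows the plan of~\cite{LAS}, which accounts for what the unintended receiver learns about each transmitter separately. The observation that distant codewords rarely collide at a receiver with an uncertain channel is the basis of the aligned image sets method of Davoodi and Jafar~\cite{DJ}, whose bounds carry a $\log\log P$ term. Our use of conditionally independent copies comes from Tao's entropic Balog--Szemer\'edi--Gowers lemma~\cite{Tao}, and the device of studying a minimizer of an entropy functional is used in~\cite{GGMT}. The coding scheme combines retransmission~\cite{MAT,GMK}, decoding of lattice sums~\cite{NG}, and real interference alignment~\cite{MGMK} with an outer code~\cite{NM}.

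{\bf Notation.} Logarithms are in base $2$. We write $x^+=\max\{x,0\}$ and $\log^+x=(\log x)^+$. For $k,j\in\{1,2\}$, let $k'=3-k$ and $j'=3-j$. The floor of a complex number is taken in its real and imaginary parts, and lies in $\Zi$. The letter $C$ denotes a constant that may change from line to line. It depends only on the parameter $\kappa$ defined below, and it is absolute in the appendices.

\section{System Model \& Main Results}\label{sec:model}

At time $t$, receiver $\Rx_k$ observes
\begin{equation}
y_k(t)=g_{k1}(t)x_1(t)+g_{k2}(t)x_2(t)+z_k(t),\qquad k=1,2,
\end{equation}
where $x_j(t)\in\mathbb C$ is sent by $\Tx_j$ and the noises $z_k(t)$ are i.i.d.\ $\mathcal{CN}(0,1)$. Each coefficient $g_{kj}(t)$ has an estimate $\hat g_{kj}(t)$. The pairs $(g_{kj}(t),\hat g_{kj}(t))$ are independent over $k,j,t$ and identically distributed over $t$. We assume that, for some $\kappa\ge1$ and $\sigma_1,\sigma_2\in(0,1]$,
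\begin{align}
\E|g_{kj}|^2&\le\kappa, & h(g_{kj})&\ge-\kappa,\label{eq:fading}\\
\E|g_{kj}-\hat g_{kj}|^2&\le\kappa\sigma_k^2, & h(g_{kj}|\hat g_{kj})&\ge\log\sigma_k^2-\kappa.\label{eq:estimate}
\end{align}
Entropy conditions of this kind go back to~\cite{LSW}. They hold with $\kappa=1$ for Rayleigh fading in which $\hat g_{kj}\sim\mathcal{CN}(0,1-\sigma_k^2)$ and $g_{kj}-\hat g_{kj}\sim\mathcal{CN}(0,\sigma_k^2)$ are independent. \emph{Purely delayed CSIT}, the setting of~\cite{LAS}, is the case $\hat g_{kj}=0$ and $\sigma_k=1$. There \eqref{eq:estimate} is the same as \eqref{eq:fading}.

Let $\G^t$ be the collection of all coefficients and estimates up to time $t$, and let $\hat\G(t)$ be the estimates at time $t$. The receivers know $\G^n$. For each $k$, $\Tx_j$ has a uniform message $W_{kj}$ of rate $R_{kj}$ for $\Rx_k$. The messages, the channel and the noise are mutually independent. The inputs are
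\begin{equation}\label{eq:code}
x_j(t)=f_{j,t}\big(W_{1j},W_{2j},\G^{t-1},\hat\G(t)\big),\qquad \frac1n\sum_{t=1}^n\E|x_j(t)|^2\le P,
\end{equation}
for arbitrary measurable functions $f_{j,t}$.

\begin{definition}
The capacity region $\mathcal C$ is the closure of the set of tuples $(R_{kj})$ for which there are codes of the form \eqref{eq:code} whose average error probability tends to zero as $n\to\infty$. The sum capacity is $C_{\rm sum}=\max_{\mathcal C}\sum_{k,j}R_{kj}$.
\end{definition}

Put $L=\log(1+P)$, $Q_k=\log(1/\sigma_k^2)$ and $R_k=R_{k1}+R_{k2}$. Let $\mathcal R$ be the set of nonnegative tuples such that, for all $k,j\in\{1,2\}$,
\begin{align}
R_k+R_{k'j}&\le L,\label{eq:R1}\\
3R_k+2R_{k'}&\le3L+Q_k.\label{eq:R2}
\end{align}
Our main result is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on $\kappa$, such that for all $P>0$ and all $\sigma_1,\sigma_2\in(0,1]$,
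\[
(R_{kj})\in\mathcal R\ \Rightarrow\ \big((R_{kj}-C)^+\big)\in\mathcal C,
\qquad
(R_{kj})\in\mathcal C\ \Rightarrow\ \big((R_{kj}-C)^+\big)\in\mathcal R.
\]
Moreover,
\begin{equation}\label{eq:sum}
\left|C_{\rm sum}-\min\left\{\frac{6L+Q_1+Q_2}{5},\ \frac{5L+\min\{Q_1,Q_2\}}{4},\ \frac{4L}{3}\right\}\right|\le C.
\end{equation}
\end{theorem}

\begin{corollary}
With purely delayed CSIT, $C_{\rm sum}=\frac65\log(1+P)+O(1)$. If $\sigma_1^2=\sigma_2^2=P^{-\alpha}$, with $P\ge1$ and $\alpha\ge0$, then
\[
C_{\rm sum}=\min\Big\{\frac{6+2\alpha}{5},\frac43\Big\}\log P+O(1).
\]
\end{corollary}

The converse is derived from the next lemma, which is proved in Section~\ref{sec:key}.

\begin{lemma}[Entropy Ratio Inequality]\label{lem:ratio}
Let $M_1,M_2$ be independent finite-valued random variables, independent of the channel and the noise, and let $M=(M_1,M_2)$. If each $x_j(t)$ is a function of $(M_j,\G^{t-1},\hat\G(t))$, then
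\begin{equation}\label{eq:ratio}
I(M;y_1^n|\G^n)\le\frac32\,I(M;y_2^n|\G^n)+\frac n2Q_2+Cn.
\end{equation}
If $M_1$ or $M_2$ is constant, then
\begin{equation}\label{eq:single}
I(M;y_1^n|\G^n)\le I(M;y_2^n|\G^n)+Cn.
\end{equation}
\end{lemma}

\begin{remark}
We have $h(y_k^n|\G^n)=I(M;y_k^n|\G^n)+n\log(\pi e)$. With purely delayed CSIT, \eqref{eq:ratio} therefore gives
\[
h(y_1^n|\G^n)\le\tfrac32\,h(y_2^n|\G^n)+Cn.
\]
For fading that satisfies \eqref{eq:fading}, this is the inequality of~\cite[Conjecture~1]{LAS} with a constant in place of $o(\log P)$.
\end{remark}

\begin{remark}\label{rem:sub}
Lemma~\ref{lem:ratio} needs neither a power constraint nor decodability. Its proof is unchanged if $\G^n$ and $\hat\G(t)$ include further independent links. It thus applies to any two transmitters and two receivers of a larger network.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

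We begin by rewriting $\mathcal R$. For a nonnegative tuple, let
\[
b=(R_1+R_2-L)^+,\qquad a_k=\min\{b,Q_{k'}\},\qquad c_k=b-a_k.
\]
Then \eqref{eq:R1} and \eqref{eq:R2} say exactly that $b\le R_{kj}$ and $3b\le R_k+Q_{k'}$ for all $k,j$. These conditions give $R_k\ge2b+c_k$. Hence every point of $\mathcal R$ has the form
\begin{equation}\label{eq:param}
R_{kj}=b+\lambda_{kj}c_k+s_{kj},\qquad 3b+c_1+c_2+\sum_{k,j}s_{kj}\le L,
\end{equation}
with $s_{kj},\lambda_{kj}\ge0$ and $\lambda_{k1}+\lambda_{k2}=1$. The largest sum rate in $\mathcal R$ is therefore $L+b$, where $b$ solves $3b+(b-Q_1)^++(b-Q_2)^+=L$; it is attained with all $s_{kj}=0$. This value is the minimum in \eqref{eq:sum}. It remains to prove the two implications.

\subsection{Achievability}

We may assume $P\ge1$. By time sharing, it suffices to treat \eqref{eq:param} with $\lambda_{kj}\in\{0,1\}$. For user $k$, let $p=p_k$ be the transmitter with $\lambda_{kp}=1$, and let $q=q_k$ be the other one. Round $b$, $a_k$ and $s_{kj}$ down to even integers, and reset $c_k=b-a_k$. This changes \eqref{eq:param} by a bounded amount and preserves $a_k\le Q_{k'}$.

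We construct an uncoded modulation that leaves each receiver a bounded equivocation per timeslot about its symbols. An outer code then removes the equivocation.

\emph{1) Signals.} For an even integer $w\ge0$, let $\am w=2^{w/2}$. Let $\mathcal D_w$ be the set of the $2^w$ Gaussian integers whose real and imaginary parts lie in $\{0,\dots,\am w-1\}$.

Odd timeslots belong to user 1 and even timeslots to user 2. Consider a timeslot $t$ of user $k$. Write $a=a_k$, $c=c_k$ and $\phi=\phi_k=2a+4c$. Every $u\in\Zi$ has a unique expansion
\begin{equation}\label{eq:digits}
u=u^{(1)}+\am a u^{(2)}+\am{a+c}u^{(3)}+\am{a+2c}u^{(4)}+\am{a+4c}u^{(5)}+\am\phi u^{(6)}
\end{equation}
with $u^{(1)},u^{(5)}\in\mathcal D_a$, $u^{(2)},u^{(3)}\in\mathcal D_c$, $u^{(4)}\in\mathcal D_{2c}$ and $u^{(6)}\in\Zi$. A variable indexed by a timeslot is always expanded with the parameters of the owner of that timeslot.

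The new symbols for user $k$ are $\xi_p(t)$ and $\xi_q(t)$. The first is uniform on $\mathcal D_\phi$. The second is uniform on the elements of $\mathcal D_\phi$ whose second and third digits are zero. They carry $2(b+c)$ and $2b$ bits, respectively.

Let $\check g_{kj}=\hat g_{kj}$ if $|\hat g_{kj}|\ge\sigma_k$, and $\check g_{kj}=\sigma_k$ otherwise. In every timeslot define
\[
v_{kj}=\check g_{k'j'},\qquad \mu_k=g_{k'q}v_{kq},\qquad \chi_k=g_{k'p}v_{kp}-\mu_k.
\]
Signals of user $k$ that are precoded with $(v_{k1},v_{k2})$ reach $\Rx_{k'}$ with the common gain $\mu_k$, up to the mismatch $\chi_k$. After timeslot $t$, the transmitters use the delayed CSIT to form
\begin{equation}\label{eq:u}
u_q(t)=\xi_q(t),\qquad
u_p(t)=\left\lfloor\frac{g_{k'p}(t)\xi_p(t)+\am\phi\chi_k(t)u_p^{(1)}(t-2)}{g_{k'q}(t)}\right\rfloor.
\end{equation}
We set $u_j(t)=0$ for $t\le0$. The input in timeslot $t$ is
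\begin{align}
x_j(t)={}&\xi_j(t)+\am\phi v_{kj}(t)u_j^{(1)}(t-2)\nonumber\\
&+\Big[v_{k'j}(t)u_j^{(5)}(t-1)+\am{a_{k'}}u_j^{(3)}(t-1)\Big]\nonumber\\
&+\am{\phi+a}u_j^{(2)}(t-1)+\pi_j(t).\label{eq:input}
\end{align}
The digits $u_j^{(2)}(t-1)$ and $u_j^{(3)}(t-1)$ vanish unless $j=p_{k'}$.

The terms $\pi_j(t)$ carry four further uniform symbols, one from each $\mathcal D_{s_{lj}}$, for the messages $W_{lj}$. They are stacked in a fixed order above the level
\[
T=\phi_k+a_k+c_{k'}=3b+c_1+c_2.
\]
That is, each is multiplied by $\am{T+s}$, where $s$ is the total width of those before it, and is sent by its own transmitter.

By \eqref{eq:param}, $\E|x_j(t)|^2\le CP$ for every choice of symbols. We meet the power constraint by scaling the inputs by a constant. This is equivalent to multiplying the noise by a constant, so we keep the form \eqref{eq:input}. The symbols for $W_{kj}$ carry $b+\lambda_{kj}c_k+s_{kj}$ bits per timeslot on average.

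\emph{2) Decoding tools.} Call a random variable $\theta$ \emph{tame} if $\E\log(1+|\theta|)\le C$. Sums and products of boundedly many tame variables are tame, whatever their dependence. Write $U\simeq U'$ if $U-U'$ is tame. A receiver \emph{resolves} a discrete variable if its entropy is at most $C$ given the receiver's outputs, the channel state, and all variables that the receiver resolved earlier. For a timeslot $t$ of user $k$, let
\[
\gamma_p(t)=g_{kp}(t)\frac{g_{k'q}(t)}{g_{k'p}(t)},\qquad\gamma_q(t)=g_{kq}(t),\qquad \gamma\cdot U=\gamma_pU_p+\gamma_qU_q.
\]

\begin{lemma}\label{lem:tools}
\begin{enumerate}
\item[(i)] If $\omega$ is independent of $g_{kj}(t)$, then $1/(g_{kj}(t)-\omega)$ is tame. The variables $g_{kj}^{\pm1}$, $v_{kj}^{\pm1}$, $\am{a_k}\chi_k$ and $u_j(t)/\am\phi$ are tame.
\item[(ii)] A receiver that knows $U\in\Zi$ up to a tame error resolves $U$.
\item[(iii)] Let $U\in\mathcal D_w^2$, possibly dependent on the channel. A receiver that knows $\am w\,\gamma(t)\cdot U$ up to a tame error resolves $U$.
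\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:fading}, each coefficient has relative entropy at most $C$ with respect to $\mathcal{CN}(0,1)$. Let $g$ consist of one or two coefficients, and let $g^\circ$ be standard complex Gaussian of the same dimension. The variational formula for relative entropy gives
\begin{equation}\label{eq:DV}
\E\log F(g)\le C+\log\E F(g^\circ)\qquad\text{for every }F\ge1.
\end{equation}

(i) Condition on $\omega$ and take $F(g)=1+1/|g-\omega|$, whose Gaussian mean is bounded uniformly in $\omega$. Next, $|g_{kj}-\check g_{kj}|\le|g_{kj}-\hat g_{kj}|+2\sigma_k$, so $(g_{kj}-\check g_{kj})/\sigma_k$ is tame. Since $|g_{kj}/\check g_{kj}|\le1+|g_{kj}-\check g_{kj}|/\sigma_k$, both $\check g_{kj}$ and its inverse are tame. Also,
\[
\chi_k=g_{k'p}(\check g_{k'q}-g_{k'q})-g_{k'q}(\check g_{k'p}-g_{k'p}),\qquad \am{a_k}\le1/\sigma_{k'}.
\]
Thus $\am{a_k}\chi_k$ is tame. The last assertion follows from \eqref{eq:u}, because $u_p^{(1)}(t-2)\in\mathcal D_a$.

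(ii) The difference between $U$ and the floor of its estimate is a tame Gaussian integer. Comparison with the probability mass function proportional to $(1+|z|)^{-3}$ on $\Zi$ shows that its entropy is at most $C$.

(iii) By (ii), the receiver resolves $\lfloor\am w\gamma\cdot U\rfloor$. This leaves at most $1+\mathcal N$ candidates for $U$, where $\mathcal N$ counts the nonzero $\delta\in\Zi^2$ with $\|\delta\|\le2\am w$ and $|\gamma\cdot\delta|\le\sqrt2/\am w$. Condition on $r=g_{k'q}/g_{k'p}$. If $(g_{kp},g_{kq})$ were standard Gaussian, the mean of $\mathcal N$ would be at most
\[
\sum_{0<\|\delta\|\le2\am w}\frac{2}{\am w^2\min\{1,|r|^2\}\|\delta\|^2}\le C(1+|r|^{-2}),
\]
because the lattice has real dimension four. By \eqref{eq:DV} and (i), $\E\log(1+\mathcal N)\le C$.
\end{proof}

\emph{3) Decoding.} Run the scheme for $N+3$ timeslots, with $N$ even and with all new symbols zero in the last three. Let $\psi_l(t)$ be the contribution at $\Rx_l$ of the bracketed terms in \eqref{eq:input}. Then $\psi_l(t)/\am b$ is tame, and $b\le\phi_k$. In each step below, $k$ is the owner of timeslot $t$.

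\emph{Step 1 (both receivers, $t\le N+3$).} The variable $u_p^{(6)}(t)$ is tame, so it is resolved. The four symbols in $\pi_1(t),\pi_2(t)$ and then $u^{(2)}_{p_{k'}}(t-1)$ are resolved from the top down, by Lemma~\ref{lem:tools}(ii). Indeed, each comes from a single transmitter, and everything below it is tame after division by its amplitude and its channel coefficient. From now on these five layers are subtracted from $y_1(t)$ and $y_2(t)$.

\emph{Step 2 (the other receiver, $t\le N+3$).} Put $m=u_1+u_2$ and $m^{(l)}=u_1^{(l)}+u_2^{(l)}$. By \eqref{eq:u} and \eqref{eq:input},
\begin{equation}\label{eq:other}
y_{k'}(t)\simeq\am\phi\mu_k(t)m^{(1)}(t-2)+g_{k'q}(t)m(t)+\psi_{k'}(t).
\end{equation}
The last two terms are tame after division by $\am\phi$. So $\Rx_{k'}$ resolves $m^{(1)}(t-2)$.

\emph{Step 3 (the other receiver, $t\le N+1$).} We have
\[
m(t)=m^{(1)}(t)+\am a u_p^{(2)}(t)+\am b\,\bar m(t),\qquad\bar m(t)\in\Zi.
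\]
The first two terms were resolved in Steps 2 and 1. Since $\psi_{k'}(t)/\am b$ is tame, \eqref{eq:other} lets $\Rx_{k'}$ resolve $\bar m(t)$, and so $m(t)$. This has two consequences.

First, \eqref{eq:other} now gives $\psi_{k'}(t)$ up to a tame error. Second, $\Rx_{k'}$ obtains $u_p^{(3)}(t)=\bar m(t)\bmod\am c$, and it resolves $m^{(5)}(t)\simeq m(t)/\am{a+4c}-\am a u_p^{(6)}(t)$. It therefore also knows, up to a tame error,
\[
\psi_{k'}(t+1)\simeq\mu_k(t+1)m^{(5)}(t)+\am a g_{k'p}(t+1)u_p^{(3)}(t).
\]
As $\psi_l(1)=0$, each $\Rx_l$ now knows $\psi_l(t)$ up to a tame error for all $t\le N+1$.

\emph{Step 4 (the owner, $t\le N$ in increasing order).} Suppose $\Rx_k$ has resolved $u_1(t-2)$ and $u_2(t-2)$. It removes $\psi_k(t)$ and the known digits from $y_k(t)$. By \eqref{eq:u}, it then knows
\begin{equation}\label{eq:own}
\gamma(t)\cdot u(t)
\end{equation}
up to a tame error, where $u=(u_p,u_q)$. Let $\beta_j(\tau)=g_{kj}(\tau)v_{kj}(\tau)$. From $\psi_k(t+1)$, the receiver resolves $u_p^{(3)}(t)$ and then knows $\beta(t+1)\cdot u^{(5)}(t)$ up to a tame error. It also has $y_k(t+2)/\am\phi\simeq\beta(t+2)\cdot u^{(1)}(t)$.

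For $\tau\in\{t+1,t+2\}$, the matrix with rows $\gamma(t)$ and $\beta(\tau)$ has determinant $\gamma_p(t)v_{kq}(\tau)(g_{kq}(\tau)-\omega)$, with $\omega$ independent of $g_{kq}(\tau)$. By Lemma~\ref{lem:tools}(i), its inverse has tame entries. The digits $2$, $3$ and $6$ of $u(t)$ are already resolved. The receiver subtracts them from \eqref{eq:own} and resolves the others in the following order.
\begin{itemize}
\item Division by $\am{a+4c}$ gives $\gamma\cdot u^{(5)}$ up to a tame error. Matrix inversion resolves $u^{(5)}$.
\item After $u^{(5)}$ is subtracted, division by $\am a$ gives $\am{2c}\gamma\cdot u^{(4)}$ up to a tame error. Lemma~\ref{lem:tools}(iii) resolves $u^{(4)}$.
\item After $u^{(4)}$ is subtracted, $\gamma\cdot u^{(1)}$ is known up to a tame error. Matrix inversion resolves $u^{(1)}$.
\end{itemize}
Thus $\xi_q(t)=u_q(t)$ is resolved. Finally, \eqref{eq:u} gives $\xi_p(t)$ up to a tame error, so it is resolved too.

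\emph{4) Outer code.} There are boundedly many resolutions per timeslot. Each is conditioned on the exact values of the earlier ones, so the constants do not grow with $t$. By the chain rule, the symbols intended for $\Rx_k$ have entropy at most $C(N+3)$ given its outputs and the channel state.

Regard a block as one use of a memoryless channel with four independent inputs, namely the symbols for the four messages. Use i.i.d.\ random codebooks, and let each receiver treat the other user's symbols as noise. In each multiple-access constraint at $\Rx_k$, the mutual information is at least the entropy of the inputs concerned minus $C(N+3)$. The multiple-access coding theorem, with $N\to\infty$, gives the rates $(b+\lambda_{kj}c_k+s_{kj}-C)^+$. This proves the first implication.

\subsection{Converse}

Consider a sequence of codes with vanishing error probability. All mutual informations in this subsection are conditioned on $\G^n$. Write $W_k=(W_{k1},W_{k2})$ and $\mathcal I=I(W_1;y_2^n|W_2)$. The Gaussian entropy bound and the Cauchy--Schwarz and Jensen inequalities give
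\begin{equation}\label{eq:mac}
I(W_1,W_2;y_2^n)\le\sum_t\E\log\Big(1+\sum_j|g_{2j}(t)|^2\Big)+\sum_t\log\Big(1+\sum_j\E|x_j(t)|^2\Big)\le nL+Cn.
\end{equation}
By Fano's inequality and the chain rule,
\begin{equation}\label{eq:c1}
nR_2\le nL-\mathcal I+Cn+o(n).
\end{equation}
Apply \eqref{eq:ratio} with $M_j=W_{1j}$ for each value of $W_2$, and average. This gives
\begin{equation}\label{eq:c2}
2nR_1\le2I(W_1;y_1^n|W_2)+o(n)\le3\mathcal I+nQ_2+Cn+o(n).
\end{equation}
Similarly, \eqref{eq:single} gives
\begin{equation}\label{eq:c3}
nR_{1j}\le I(W_{1j};y_2^n|W_{1j'},W_2)+Cn+o(n)\le\mathcal I+Cn+o(n).
\end{equation}
Adding three times \eqref{eq:c1} to \eqref{eq:c2} yields $3R_2+2R_1\le3L+Q_2+C$. Adding \eqref{eq:c1} to \eqref{eq:c3} yields $R_2+R_{1j}\le L+C$. The same argument applies with the receivers exchanged. So \eqref{eq:R1} and \eqref{eq:R2} hold up to an additive constant. Their right sides are nonnegative, and the second implication follows. \hfill$\blacksquare$

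\subsection{Proof of Lemma~\ref{lem:ratio}}\label{sec:key}

We describe the two transmitted signals coarsely, at a resolution that varies with the timeslot and with the messages.

\begin{definition}
A \emph{level vector} is an element $\rho$ of $\mathbb Z_{\ge0}^n$. For $A\in\Zi^n$, let $[A]_\rho=(\lfloor2^{-\rho_t}A_t\rfloor)_{t=1}^n$. Thus $(\rho,[A]_\rho)$ locates each $A_t$ in a square of side $2^{\rho_t}$.
\end{definition}

The following lemma, proved in Appendix~\ref{app:local}, is the main step. It does not involve the channel.

\begin{lemma}\label{lem:local}
Let $A,B$ be independent, finitely supported random vectors in $\Zi^n$. Let $Y=A+B$, and let $A'$ be a conditionally independent copy of $A$ given $Y$. Put
\[
\Sigma=\sum_{t=1}^n\E\log(1+|A_t-A'_t|^2).
\]
There is a finite-valued random level vector $\rho$, jointly distributed with $(A,B)$, such that $Z=(\rho,[A]_\rho,[B]_\rho)$ satisfies
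\begin{equation}\label{eq:local}
I(A,B;Z)+2\E\|\rho\|_1\le2H(Y)-H(A,B)+\Sigma+Cn.
\end{equation}
The constant $C$ is absolute.
\end{lemma}

\begin{remark}
We have $2H(Y)-H(A,B)=I(A;Y)+I(B;Y)$. This quantity plays the role of the number of single-transmitter equations that $\Rx_2$ can form in~\cite{LAS}.
\end{remark}

Now set
\[
A_t=\lfloor g_{21}(t)x_1(t)\rfloor,\qquad B_t=\lfloor g_{22}(t)x_2(t)\rfloor,\qquad Y=A+B.
\]
Given $\G^n$, the vectors $A$ and $B$ are independent and finitely supported. The Gaussian integer $Y_t-\lfloor y_2(t)\rfloor$ has bounded second moment, hence bounded entropy. Therefore
\begin{equation}\label{eq:Y}
H(Y|\G^n)\le I(M;y_2^n|\G^n)+Cn.
\end{equation}

\emph{The signal at $\Rx_1$.} Fix a realization of $\G^n$, and let $\theta_t=|g_{11}(t)/g_{21}(t)|+|g_{12}(t)/g_{22}(t)|$. Let $\rho$ be any level vector generated from $(A,B)$, and let $Z=(\rho,[A]_\rho,[B]_\rho)$. Given $Z$, the noiseless part of $y_1(t)$ lies within $2^{\rho_t}\theta_t$ of a known point. The Gaussian entropy bound gives
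\begin{equation}\label{eq:y1}
I(M;y_1^n)\le I(M;Z)+I(M;y_1^n|Z)\le I(A,B;Z)+2\E\|\rho\|_1+\sum_t\log(1+\theta_t^2).
\end{equation}
By Lemma~\ref{lem:tools}(i), the last sum has mean at most $Cn$. Taking $\rho=0$ and averaging over $\G^n$, we obtain
\begin{equation}\label{eq:zero}
I(M;y_1^n|\G^n)\le H(A,B|\G^n)+Cn.
\end{equation}
If $M_1$ or $M_2$ is constant, then $H(A,B|\G^n)=H(Y|\G^n)$, and \eqref{eq:single} follows from \eqref{eq:Y}.

In general, let $M'$ be a conditionally independent copy of $M$ given $(Y,\G^n)$. Let $x'_j,A',B'$ be the signals that it produces under the same channel. Use Lemma~\ref{lem:local} in \eqref{eq:y1}, average over $\G^n$, and add \eqref{eq:zero}:
\begin{equation}\label{eq:static}
2I(M;y_1^n|\G^n)\le2H(Y|\G^n)+\sum_t\E\log(1+|A_t-A'_t|^2)+Cn.
\end{equation}

\emph{The effect of the delay.} We show that
\begin{equation}\label{eq:dynamic}
\sum_t\E\log(1+|A_t-A'_t|^2)\le H(Y|\G^n)+nQ_2+Cn.
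\end{equation}
Each of $M$ and $M'$ is independent of $\G^n$. Hence
\begin{equation}\label{eq:pair}
I(M,M';\G^n)=I(M';\G^n|M)\le I(M';M,\G^n)=I(M';M|\G^n)=H(Y|\G^n).
\end{equation}
Let $\vec g(t)=(g_{21}(t),g_{22}(t))$ and $\mathcal F_t=(M,M',\G^{t-1},\hat\G(t))$. By the chain rule and \eqref{eq:estimate},
\begin{equation}\label{eq:chain}
I(M,M';\G^n)\ge\sum_tI\big(M,M';\vec g(t)\,\big|\,\G^{t-1},\hat\G(t)\big)\ge\sum_t\big[2\log\sigma_2^2-2\kappa-h(\vec g(t)|\mathcal F_t)\big].
\end{equation}

The differences $d_j=x_j(t)-x'_j(t)$ are functions of $\mathcal F_t$. Since $A+B=A'+B'$, they satisfy $|g_{21}(t)d_1+g_{22}(t)d_2|\le2\sqrt2$. Choose $j$ to maximize $|d_j|$, and put $D_t=|d_j|$. We bound $h(\vec g(t)|\mathcal F_t)$ by the cross-entropy with the following test density.
\begin{itemize}
\item The coordinate $g_{2j'}$ is $\mathcal{CN}(\hat g_{2j'},\sigma_2^2)$.
\item If $\sigma_2D_t\ge1$, then $g_{2j}$ is uniform on the disc of radius $2\sqrt2/D_t$ about $-g_{2j'}d_{j'}/d_j$. Otherwise it is $\mathcal{CN}(\hat g_{2j},\sigma_2^2)$.
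\end{itemize}
By the mean-square bound in \eqref{eq:estimate},
\[
h(\vec g(t)|\mathcal F_t)\le2\log\sigma_2^2-\E\log^+(\sigma_2^2D_t^2)+C.
\]
With \eqref{eq:pair} and \eqref{eq:chain}, this gives $\sum_t\E\log^+(\sigma_2^2D_t^2)\le H(Y|\G^n)+Cn$. Finally, $|A_t-A'_t|\le|g_{21}(t)|D_t+\sqrt2$, so
\[
\log(1+|A_t-A'_t|^2)\le\log^+(\sigma_2^2D_t^2)+Q_2+\log(1+|g_{21}(t)|^2)+C.
\]
This proves \eqref{eq:dynamic}. Combining \eqref{eq:static}, \eqref{eq:dynamic} and \eqref{eq:Y} gives \eqref{eq:ratio}. \hfill$\blacksquare$

\section{The Three-User Interference Channel with Delayed CSIT}

Consider the channel $y_k(t)=\sum_{j=1}^3g_{kj}(t)x_j(t)+z_k(t)$, $k=1,2,3$. Here $\Tx_k$ has a single message $W_k$, of rate $R_k$, for $\Rx_k$. The fading, the CSIT and the power constraint are as in Section~\ref{sec:model}. The bound of $\frac97$ on the linear DoF in~\cite[Theorem~2]{LAS} extends to a capacity bound.

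\begin{theorem}\label{thm:ic}
Every achievable rate triple satisfies
\[
R_1+R_2+R_3\le\frac{9L+Q_1+Q_2+Q_3}{7}+C.
\]
\end{theorem}

\begin{proof}
We condition on $\G^n$ throughout. Given $W_1$, the signal of $\Tx_1$ can be subtracted, so Remark~\ref{rem:sub} applies to $\Tx_2$ and $\Tx_3$. Fano's inequality, \eqref{eq:single} and \eqref{eq:ratio} give, in turn,
\begin{align*}
n(R_2+R_3)-o(n)&\le I(W_2;y_2^n|W_1)+I(W_3;y_3^n|W_1,W_2)\\
&\le I(W_2,W_3;y_2^n|W_1)+Cn\\
&\le\tfrac32I(W_2,W_3;y_1^n|W_1)+\tfrac n2Q_1+Cn.
\end{align*}
As in \eqref{eq:mac} and \eqref{eq:c1}, $I(W_2,W_3;y_1^n|W_1)\le n(L-R_1)+Cn+o(n)$. Thus $3R_1+2R_2+2R_3\le3L+Q_1+C$. Adding the three cyclic versions of this bound proves the theorem.
\end{proof}

\section{Concluding Remarks and Future Directions}

We have located the capacity region of the $X$-channel with delayed CSIT to within a constant, uniformly in the power and in the accuracy of the current CSIT. In particular, no code exceeds $\frac65\log(1+P)$ by an unbounded amount when the CSIT is purely delayed.

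We have not optimized the constant, and the value that the proof yields is large. A gap of a few bits for Rayleigh fading would probably need better lattices and a more economical proof of Lemma~\ref{lem:local}. Condition \eqref{eq:fading} is stronger than the continuity assumed for linear codes in~\cite{LAS}, and we make no claim for singular fading laws. We also do not prove a constant-gap inner bound to match Theorem~\ref{thm:ic}. Since Lemma~\ref{lem:local} does not involve the channel, it may be useful for networks with several antennas or with links of unequal strength.

\appendices

\section{Proof of Lemma~\ref{lem:local}}\label{app:local}

All random variables in the appendices take finitely many values. We use three elementary facts.

First, if $U\in\mathbb Z^n$ and $\E\|U\|_1\le d$, the maximum-entropy property of the geometric distribution gives
\begin{equation}\label{eq:Lambda}
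H(U)\le\Lambda(d):=n\log(1+d/n)+3n.
\end{equation}
In particular, $H(\rho|\tau)\le\Lambda(\E\|\rho-\tau\|_1)$ for level vectors $\rho,\tau$. The function $\Lambda$ is increasing, and
\begin{equation}\label{eq:absorb}
\Lambda(d)\le\delta d+n\big(4+\log(1/\delta)\big)\qquad(0<\delta\le1).
\end{equation}

Second, given $Y$ and $\rho$, each of $[A]_\rho$ and $[B]_\rho$ leaves at most $4^n$ possibilities for the other.

Third, the inequality $I(U;U'|D,\Omega)\ge0$ can be rewritten as
\begin{equation}\label{eq:twosided}
H(D|\Omega)\le H(D|U,\Omega)+H(D|U',\Omega)-H(D|U,U',\Omega)+I(U;U'|\Omega).
\end{equation}

\subsection{Choice of the levels}

For $z\in\Zi$, let $\nu(z)=\lceil\log(1+|z|)\rceil$. Then $|z|<2^{\nu(z)}$ and $2\nu(z)\le\log(1+|z|^2)+3$. We apply $\nu$ to vectors coordinatewise. Let $m$ be an integer bounding the coordinates of $\nu(a-a')$ for all $a,a'$ in the support of $A$. Among all $\rho\in\{0,\dots,m\}^n$ jointly distributed with $(A,B)$, choose one that minimizes
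\[
\Phi(\rho)=3H\big(\rho,[A]_\rho,[B]_\rho\,\big|\,Y\big)+2\E\|\rho\|_1.
\]
A minimizer exists by compactness. Fix it, and set
\[
Z=(\rho,[A]_\rho,[B]_\rho),\qquad V=(Y,Z),\qquad\eta=H(Z|Y).
\]

\begin{claim}\label{cl:min}
We have
\begin{equation}\label{eq:Phi}
3\eta+2\E\|\rho\|_1\le\Sigma+Cn.
\end{equation}
If $\tau$ has the same law as $\rho$ and is coupled in any way with $(A,B,\rho)$, then
\begin{equation}\label{eq:stable}
\E\|\rho-\tau\|_1\le3H(\tau,[B]_\tau|V)+6n.
\end{equation}
\end{claim}

\begin{proof}
Let $A,A',A''$ be conditionally i.i.d.\ given $Y$. Put $\rho'=\nu(A-A')$, $\rho''=\nu(A-A'')$ and $\rho'''=\nu(A'-A'')$. By exchangeability, any two of these vectors have the same expected $\ell^1$ distance $d$. Let $\bar\rho=\min\{\rho',\rho''\}$, coordinatewise. Then
\[
2\E\|\bar\rho\|_1=2\E\|\rho'\|_1-d\le\Sigma+3n-d,\qquad\E\|\bar\rho-\rho'''\|_1\le2d.
\]
Each $A_t$ is within $2^{\bar\rho_t}$ of $A'_t$ or of $A''_t$. So $(A',A'',\bar\rho)$ leaves at most $18^n$ possibilities for $[A]_{\bar\rho}$. Consequently,
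\[
3H\big(\bar\rho,[A]_{\bar\rho},[B]_{\bar\rho}\,\big|\,Y,A',A''\big)+2\E\|\bar\rho\|_1\le\Sigma+Cn+3\Lambda(2d)-d\le\Sigma+Cn,
\]
by \eqref{eq:absorb} with $\delta=1/6$. Given $Y$, the pair $(A',A'')$ is independent of $(A,B)$. For each value of $Y$, fix the value of this pair that minimizes the conditional value of the left side. This defines a level vector with $\Phi\le\Sigma+Cn$, and \eqref{eq:Phi} follows.

For \eqref{eq:stable}, compare $\rho$ with $\hat\rho=\min\{\rho,\tau\}$. We have $2\E\|\hat\rho\|_1=2\E\|\rho\|_1-\E\|\rho-\tau\|_1$. Also, $(V,\tau,[B]_\tau)$ determines $\hat\rho$ and $[B]_{\hat\rho}$, and leaves at most $4^n$ possibilities for $[A]_{\hat\rho}$. Thus
\[
\Phi(\rho)\le\Phi(\hat\rho)\le\Phi(\rho)+3H(\tau,[B]_\tau|V)+6n-\E\|\rho-\tau\|_1.\qedhere
\]
\end{proof}

\subsection{Proof of \eqref{eq:local}}

Since $V$ determines $A+B$, we may put
\[
\ell=H(A|V)=H(B|V)=H(A,B|V).
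\]
We will show that $H(A,B|Z)\ge2\ell-\eta-Cn$. For deterministic $\rho$ this would be immediate, because $A$ and $B$ would be independent given $Z$.

Let $(A^\flat,B^\flat)$ be a conditionally independent copy of $(A,B)$ given $V$. Define the nonnegative quantities
\begin{align*}
N_A&=H(A|Z)-\ell,& J_A&=H(A|A^\flat,\rho)-\ell,\\
N_B&=H(B|Z)-\ell,& J_B&=H(B|B^\flat,\rho)-\ell,
\end{align*}
and let
\[
K=n+\eta+N_A+N_B+J_A+J_B+I(A;B|Z).
\]
The next lemma, proved in Appendix~\ref{app:recover}, says that the levels remain almost recoverable after $A$ is resampled. What matters is that the bound is logarithmic in $K/n$.

\begin{lemma}\label{lem:recover}
Given $(A,B,V)$, draw $\tilde V$ from the conditional law of $V$ given $(A,\rho)$. Then, given all these variables, draw $A^*$ from the conditional law of $A$ given $V=\tilde V$. We have
\[
H(\rho|A^*,B)\le\Lambda(CK).
\]
\end{lemma}

In this construction, $(A,A^*,\tilde V)$ has the law of $(A,A^\flat,V)$, and the level vector of $\tilde V$ is $\rho$. Hence $[A^*]_\rho=[A]_\rho$, so $(A^*,B,\rho)$ determines $Z$. Also, $A^*$ and $B$ are independent given $(A,\rho)$. The independence of $A$ and $B$ gives $H(A^*,B)\le H(A,B)$, and so
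\[
H(A|A^*,B)\ge H(A^*|A,B)\ge H(A^*|A,B,\rho)=H(A^*|A,\rho)=\ell+J_A.
\]
By Lemma~\ref{lem:recover},
\[
H(A|B,Z)\ge H(A|A^*,B,\rho)\ge\ell+J_A-\Lambda(CK).
\]
Put $\Gamma=2\ell-H(A,B|Z)$. Adding $H(B|Z)=\ell+N_B$ gives the first of the inequalities
\begin{equation}\label{eq:Gamma}
\Gamma+N_B+J_A\le\Lambda(CK),\qquad\Gamma+N_A+J_B\le\Lambda(CK).
\end{equation}
The second follows by exchanging $A$ and $B$, since $\Phi$ and $K$ are symmetric in them.

Suppose that $\Gamma\ge\eta$. Since $I(A;B|Z)=N_A+N_B+\Gamma$, we get from \eqref{eq:Gamma}
\[
K\le n+2\Gamma+2N_A+2N_B+J_A+J_B\le n+4\Lambda(CK).
\]
By \eqref{eq:absorb} this forces $K\le Cn$, and then $\Gamma\le Cn$ by \eqref{eq:Gamma}. In all cases, therefore, $\Gamma\le\eta+Cn$. Finally, $\ell\ge H(A,B)-H(Y)-\eta$, so
\[
I(A,B;Z)=H(A,B)-2\ell+\Gamma\le2H(Y)-H(A,B)+3\eta+Cn.
\]
Together with \eqref{eq:Phi}, this proves \eqref{eq:local}. \hfill$\blacksquare$

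\section{Proof of Lemma~\ref{lem:recover}}\label{app:recover}

We compare two conditionally independent explanations of the pair $(A^*,B)$ and show that their level vectors are close. The comparison produces a new coupling of the same kind, so we treat all such couplings together.

\begin{definition}
A \emph{configuration} is a joint law of $(A,B,V,\tilde V)$ in which $(A,B,V)$ has the law fixed in Appendix~\ref{app:local}, and $(A,\tilde V)$ has the law of $(A,V)$. Write $\tilde Y$ and $\tilde\rho$ for the sum and the level vector contained in $\tilde V$. The parameters of the configuration are
\[
d=\E\|\rho-\tilde\rho\|_1,\qquad\epsilon=I(B;\tilde V|A,\tilde\rho),\qquad\iota=I(A;B|\tilde V).
\]
\end{definition}

Given a configuration, draw $A^*$ from the law of $A$ given $V=\tilde V$, conditionally independently of everything else. Put $B^*=\tilde Y-A^*$. Then let $(A^\circ,V^\circ,\tilde V^\circ)$ be a conditionally independent copy of $(A,V,\tilde V)$ given $(A^*,B)$. Denote the level vectors of $V^\circ$ and $\tilde V^\circ$ by $\rho^\circ$ and $\tilde\rho^\circ$.

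Both $(A^*,\tilde V)$ and $(A^*,\tilde V^\circ)$ have the law of $(A,V)$. Hence $(A^*,B^*,\tilde V,\tilde V^\circ)$ is again a configuration, which we call the \emph{successor}. Its parameters are
\[
d_+=\E\|\tilde\rho-\tilde\rho^\circ\|_1,\qquad\epsilon_+=I(B^*;\tilde V^\circ|A^*,\tilde\rho^\circ),\qquad\iota_+=I(A^*;B^*|\tilde V^\circ).
\]

\begin{claim}\label{cl:first}
$H(\tilde\rho|A^*,B)\le\Lambda(d_+)$ and $\iota+\epsilon_+\le\epsilon+\Lambda(d_+)$.
\end{claim}

\begin{proof}
By conditional independence, $H(\tilde\rho|A^*,B)=H(\tilde\rho|A^*,B,\tilde\rho^\circ)\le\Lambda(d_+)$.

Put $\epsilon^*=I(B;\tilde V|A^*,\tilde\rho)$. Expand each of $I(A,\tilde V;B)$ and $I(A^*,\tilde V;B)$ in two ways. Since $I(A;B)=0$ and $I(A^*;B|\tilde V)=0$, we get
\begin{align*}
I(\tilde V;B)+\iota&=I(\tilde\rho;B|A)+\epsilon,\\
I(\tilde V;B)&=I(A^*;B)+I(\tilde\rho;B|A^*)+\epsilon^*.
\end{align*}
Subtract, and use $H(\tilde\rho|A)=H(\tilde\rho|A^*)$. This gives $\iota+\epsilon^*\le\epsilon+H(\tilde\rho|A^*,B)$.

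Finally, $B^*$ and $\tilde V^\circ$ are independent given $(A^*,B)$, and $\tilde\rho^\circ$ is a function of $\tilde V^\circ$. By data processing, $\epsilon_+\le I(B;\tilde V^\circ|A^*,\tilde\rho^\circ)=\epsilon^*$.
\end{proof}

\begin{claim}\label{cl:second}
$d_+\le C(K+d+\epsilon+\iota+\iota_+)$.
\end{claim}

\begin{proof}
Put $\Delta=A^*-A$ and $Y^*=A^*+B=Y+\Delta$. By the chain rule,
\begin{equation}\label{eq:three}
I(B;Y|V^\circ)\le\underbrace{I(B;\tilde V^\circ|V^\circ)}_{T_1}+\underbrace{I(B;Y^*|V^\circ,\tilde V^\circ)}_{T_2}+\underbrace{I(B;Y|Y^*,V^\circ,\tilde V^\circ)}_{T_3}.
\end{equation}
The tuples $(A^*,B,V^\circ,\tilde V^\circ)$ and $(A^*,B,V,\tilde V)$ have the same law, so we may drop the circles in $T_1$ and $T_2$.

\emph{The term $T_1$.} Given $V$, the variables $A$ and $B$ determine each other. So
\[
T_1=\ell-H(A|V,\tilde V)=I(A;V|\tilde V)=I(A;Z|\tilde V)+I(A;Y|Z,\tilde V).
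\]
The variable $Z$ is a function of $(B,\rho,[A]_\rho)$. Given $\tilde V$ and $\rho$, there are at most $4^{\sum_t(\tilde\rho_t-\rho_t)^+}$ possibilities for $[A]_\rho$. The exponent has mean $d/2$, because $\rho$ and $\tilde\rho$ have the same law. Hence
\[
I(A;Z|\tilde V)\le\iota+H(\rho,[A]_\rho|\tilde V)\le\iota+\Lambda(d)+d.
\]
Next,
\[
I(A;Y|Z,\tilde V)\le I(A,\tilde V;Y|Z)=N_A+I(\tilde V;B|A,Z).
\]
Given $(A,\rho)$, the variable $Z$ is a function of $B$. Therefore
\[
I(\tilde V;B|A,Z)\le I(\tilde V;B|A,\rho)\le H(\tilde\rho|\rho)+I(\tilde V;B,\rho|A,\tilde\rho)\le\epsilon+2\Lambda(d).
\]
Altogether, $T_1\le N_A+\iota+\epsilon+d+3\Lambda(d)$.

\emph{The term $T_2$.} Given $\tilde V$, the variable $A^*$ is independent of $(B,V)$. Thus
\[
T_2=H(\Delta|V,\tilde V)-H(A^*|B,V,\tilde V)\le H(\Delta|\tilde V)-\ell=H(A^\flat-A|V)-\ell.
\]
Apply \eqref{eq:twosided} to $D=A^\flat-A=B-B^\flat$, with $U=A$, $U'=B$ and $\Omega=Z$. Since $H(D|A,B,Z)=\ell$, we obtain
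\[
H(D|V)\le H(D|Z)\le(\ell+N_A)+(\ell+N_B)-\ell+I(A;B|Z).
\]
Hence $T_2\le K$.

\emph{The term $T_3$.} By the two conditional independences in the construction,
\begin{equation}\label{eq:lower}
H(\Delta|A^*,B,\tilde V,V^\circ,\tilde V^\circ)=H(A|A^*,B,\tilde V)=H(A|B,\tilde V)=\ell-\iota.
\end{equation}
Given $Y^*$, the variables $Y$ and $\Delta$ determine each other. So \eqref{eq:lower} gives
\[
T_3\le H(\Delta|\tilde V^\circ)-(\ell-\iota).
\]
Put $\tilde B=\tilde Y-A$, so that $\Delta=A^*-A=\tilde B-B^*$. The tuple $(A,\tilde B,A^*,B^*,\tilde V)$ has the law of $(A,B,A^\flat,B^\flat,V)$. Consequently,
\begin{align*}
H(\Delta|A^*,\tilde V^\circ)&\le H(\tilde\rho|\tilde\rho^\circ)+H(A|A^*,\tilde\rho)\le\Lambda(d_+)+\ell+J_A,\\
H(\Delta|B^*,\tilde V^\circ)&\le H(\tilde\rho|\tilde\rho^\circ)+H(\tilde B|B^*,\tilde\rho)\le\Lambda(d_+)+\ell+J_B.
\end{align*}
Moreover, $H(\Delta|A^*,B^*,\tilde V^\circ)\ge\ell-\iota$ by \eqref{eq:lower}. Now apply \eqref{eq:twosided} with $D=\Delta$, $U=A^*$, $U'=B^*$ and $\Omega=\tilde V^\circ$. It follows that
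\[
T_3\le J_A+J_B+2\iota+\iota_++2\Lambda(d_+).
\]

\emph{Comparison of the levels.} Let $d^\circ=\E\|\rho-\rho^\circ\|_1$. By the triangle inequality, $|d^\circ-d_+|\le2d$. The triple $(A^\circ,B,V^\circ)$ has the law of $(A,B,V)$, so \eqref{eq:stable} applies to it with $\tau=\rho$:
\[
d^\circ\le3H(\rho,[B]_\rho|V^\circ)+6n.
\]
Here
\[
H(\rho,[B]_\rho|V^\circ)\le I(B;V|V^\circ)+H(\rho|B,V^\circ)\le I(B;Y|V^\circ)+\eta+\Lambda(d^\circ).
\]
Insert \eqref{eq:three} and the three estimates, and use $\Lambda(d)\le d+4n$. This gives
\[
d_+\le C(K+d+\epsilon+\iota+\iota_+)+9\Lambda(d_++2d).
\]
The claim follows from \eqref{eq:absorb} with $\delta=1/18$, since $K\ge n$.
\end{proof}

We can now prove the lemma. Its coupling is a configuration with $\tilde\rho=\rho$ and parameters $d_0=\epsilon_0=0$. Take successors repeatedly, and let $d_r,\epsilon_r,\iota_r$ be the parameters after $r$ steps. Put
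\[
w_r=K+d_r+\epsilon_r.
\]
This sequence is bounded, because $d_r\le nm$ and $\epsilon_r\le H(B)$. Claim~\ref{cl:first} gives
\[
\epsilon_{r+1}\le\epsilon_r+\Lambda(d_{r+1}),\qquad\iota_r+\iota_{r+1}\le\epsilon_r+\Lambda(d_{r+1})+\Lambda(d_{r+2}).
\]
Insert the second bound in Claim~\ref{cl:second}, and absorb the term $\Lambda(d_{r+1})$ by \eqref{eq:absorb}. Together with the first bound, this gives an absolute constant $C_1\ge1$ such that
\[
w_{r+1}\le C_1\big(w_r+\Lambda(d_{r+2})\big).
\]
Since $w_r\ge n$, another use of \eqref{eq:absorb} yields
\[
w_{r+1}\le\theta w_r+\zeta w_{r+2},\qquad\theta=C_1\big(5+\log(1/\delta)\big),\quad\zeta=C_1\delta.
\]
Fix an absolute $\delta$ so small that $\theta\zeta\le1/8$. The number $S=\sup_{r\ge0}w_r/(2\theta)^r$ is finite and positive. For every $r\ge0$,
\[
\frac{w_{r+1}}{(2\theta)^{r+1}}\le\frac S2+2\theta\zeta S\le\frac34S.
\]
Hence $S=w_0=K$, and $d_1\le w_1\le2\theta K$. By Claim~\ref{cl:first},
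\[
H(\rho|A^*,B)\le\Lambda(d_1)\le\Lambda(2\theta K),
\]
which proves Lemma~\ref{lem:recover}. \hfill$\blacksquare$

\end{document}
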